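\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[A short proof of $q$-effectiveness]
{A short proof of $q$-effectiveness for holomorphic subelliptic multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Zaitsev proved that Kohn's procedures for $(0,q)$ forms,
applied to holomorphic germs of finite $q$-multiplicity, produce the
multiplier $1$ with effective bounds on the number of steps and on the
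root orders. We give a short proof of this theorem, based on the Cauchy
estimates and the Cayley--Hamilton theorem. It treats all $q$ at once
and yields explicit bounds, including one for the order of
subellipticity on domains given by sums of squares of holomorphic
functions.
\end{abstract}

\maketitle

\section{Introduction}

J.J.~Kohn \cite{K79} approached subelliptic estimates for the
$\bar\partial$-Neumann problem through \emph{multipliers}. A function
germ $f$ at a boundary point $p$ is a multiplier of order $\eps>0$ for
$(0,q)$ forms if
\[
 \|fu\|_\eps^2\le C\big(\|\bar\partial u\|^2+\|\bar\partial^*u\|^2+\|u\|^2\big)
\]
for all smooth $(0,q)$ forms $u$ in the domain of $\bar\partial^*$ that
are supported near $p$, where $\|\cdot\|_\eps$ is the tangential Sobolev
norm. The case $f=1$ is the subelliptic estimate of order $\eps$. Kohn
showed how to obtain new multipliers from old ones by taking Jacobian
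determinants and roots. The \emph{effectiveness problem} asks to reach
$f=1$ in this way while keeping $\eps$ under control. Taking full
radicals gives no such control, as examples of Heier (in the preprint
version of \cite{H08}) and Catlin--D'Angelo
\cite[Proposition~4.4]{CD10} show.

The problem has been studied mostly for the \emph{special domains}
\begin{equation}\label{domain}
 \operatorname{Re} z_{n+1}+\sum_{j=1}^N|F_j(z_1,\ldots,z_n)|^2<0,
\end{equation}
with $F_j$ holomorphic. For $q=1$, triangular systems $(F_j)$ were
handled by D'Angelo \cite{D95} and Catlin--D'Angelo \cite{CD10}. Siu
\cite{S10,S17} solved the case $n=2$ and indicated a method for all
$n$. Kim and Zaitsev gave a second solution for $n=2$ in \cite{KZ18},
settled all $n$ in \cite{KZ20}, and then all $q$ in \cite{KZ21}. A
streamlined argument for $q=1$ appears in Siu's later paper
\cite[\S5]{S23}.

\subsection{Main results}
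The purpose of this note is to give a simpler proof of the main theorem
of \cite{KZ21}. Let $\cO=\cO_{n,p}$ be the ring of holomorphic germs at
$p\in\C^n$ and $\fm$ its maximal ideal. We fix $1\le q\le n$ and put
\[
 d:=n-q+1.
\]

\begin{Def}[{\cite[\S7]{K79}, \cite{KZ21}}]
Starting from a set $S\subset\cO$, \emph{multipliers} and their orders
are generated by the following two \emph{Kohn's procedures}.
\begin{enumerate}
\item[(P1)] If $0<\eps\le1/2$ and each of $h_1,\ldots,h_d$ is an element
of $S$ or a multiplier of order $\ge\eps$, then any $d\times d$ minor of
$(\partial h_i/\partial z_j)$ is a multiplier of order $\ge\eps/2$.
\item[(P2)] If $0<\eps<1$ and $g^r$ lies in the ideal generated by
finitely many multipliers of order $\ge\eps$, then $g$ is a multiplier
of order $\ge\eps/r$. The integer $r\ge1$ is the \emph{root order}.
\end{enumerate}
A \emph{step} produces one germ by one of these procedures.
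\end{Def}

\begin{Def}
The \emph{$q$-multiplicity} of $S$ is the least codimension in $\cO$ of
an ideal generated by all $F-F(p)$, $F\in S$, together with $q-1$ affine
linear functions vanishing at $p$.
\end{Def}

\begin{Thm}\label{main}
Let $S\subset\cO$ have $q$-multiplicity at most $\nu$, where $\nu\ge1$
is an integer, and put $\mu:=d!\,\nu^d$. Then there is an effectively
computable sequence of at most
\[
 \binom nd(\mu+2)^{2d}
\]
steps that starts from $S$ and ends with the multiplier $1$. All root
orders in it are at most $d+2$, and the resulting order of $1$ is at
least
\[
 \eps(n,q,\nu):=(2d+4)^{-(d+1)^2\mu}.
\]
\end{Thm}

The set $S$ may be infinite, and a real bound $\nu$ can be replaced by
its integer part. By Kohn's theory \cite[\S7]{K79}, the germs generated
from $\{F_1,\ldots,F_N\}$ are subelliptic multipliers of the stated
orders on \eqref{domain}. As in \cite{KZ21}, this gives:

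\begin{Cor}
If $\{F_1,\ldots,F_N\}$ has $q$-multiplicity at most $\nu$ at a boundary
point of \eqref{domain}, then a subelliptic estimate of order
$\eps(n,q,\nu)$ holds there for $(0,q)$ forms.
\end{Cor}

\begin{Rem}
For $q=1$, the bound in \cite{KZ20} is
$1/\eps=4(2n+2)^{2(n\nu)^{(3n)^{n+1}}}$. Theorem~\ref{main} lowers the
power of $\nu$ in the exponent from $(3n)^{n+1}$ to $n$.
\end{Rem}

\subsection{Selection and generation of Jacobian minors}
We take $p=0$. Elements of $S$ enter the procedures only through their
derivatives, so we may assume $S\subset\fm$. The $q-1$ linear functions
realizing the $q$-multiplicity can be taken independent, since enlarging
their span does not increase the codimension. Hence there are linear
coordinates $(x,t)\in\C^d\times\C^{q-1}$ with
\begin{equation}\label{hyp}
 \dim\cO/(S,t)\le\nu.
\end{equation}
The variables $t$ will only be parameters. We write $\nabla$ for the
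gradient in $x$ and, for a $d$-tuple $h$ of germs,
\[
 \mult(h):=\dim\cO/(h,t),\qquad
 \Jac(h):=\det(\nabla h_1,\ldots,\nabla h_d).
\]
By the \emph{minors} of an $m$-tuple $\psi$ we mean the $\binom dm$
minors of size $m\times m$ of $(\partial\psi_i/\partial x_j)$. For $m=0$
the only minor is $1$. Linear combinations always have constant
coefficients.

The proof of Theorem~\ref{main} consists of three statements.

\begin{Thm}\label{tools}
Assume \eqref{hyp} and let $\mu=d!\,\nu^d$. In {\rm(B)} and {\rm(C)},
let $f=(f_1,\ldots,f_k)$ and $\psi=(\psi_1,\ldots,\psi_m)$ be tuples of
germs in $\fm$, possibly empty, with $k+m=d$ and $\mult(f,\psi)\le\mu$.
\begin{enumerate}
\item[(A)] (Initial system.) There are a set $S'\subset S$ of at most
$\mu$ elements and a $d$-tuple of linear combinations of $S'$ whose
multiplicity is at most $\nu^d$.

\item[(B)] (Selection.) Let $m\ge1$. After an invertible linear change
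of $\psi$, some linear combination $g$ of the minors of $\psi$ satisfies
\[
 \mult(f,g,\psi_2,\ldots,\psi_m)\le m\cdot\mult(f,\psi).
\]

\item[(C)] (Generation.) Suppose that the $f_i$ are multipliers of order
$\ge\eps$, where $0<\eps\le1/2$, and that the $\psi_j$ are linear
combinations of $S'$. Then each minor of $\psi$ is a multiplier of order
$\ge(2k+4)^{-k\mu-1}\eps$. It is obtained from $S'$ and $f$ in at most
$(\mu+1)^kK$ steps with root orders $\le k+2$, where
$K:=\binom nd\mu^d+1$.
\end{enumerate}
\end{Thm}

Parts (A), (B) and (C) are proved in \S\ref{prelim}, \S\ref{select} and
\S\ref{generate} respectively.

The plan of trading linear combinations of $S$ for multipliers one at a
time is Siu's \cite{S10}, and it underlies \cite{KZ20,KZ21,S23}. So is
the idea of differentiating polynomials whose coefficients are functions
of $\psi$. One such polynomial for each variable is used in
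\cite[(5.3)]{S23}. Products of their derivatives occur there and in
\cite[\S5]{KZ21}, and go back to the triangular systems of
\cite{D95,CD10}. Lemma~\ref{exchange} is a variant of Siu's selection
lemma \cite[(III.3)]{S10}. No result of these papers is used in our
proof, which is simpler in two places.

First, the counterpart of (B) is proved in \cite{KZ20} by embedded
resolution of singularities and a comparison of volumes. (The estimate
in \cite[\S4]{S23} concerns the full Jacobian, that is, the case $k=0$.)
We deduce (B) from the Cauchy estimates for a local inverse of $\psi$.

Second, both \cite{KZ21} and \cite{S23} replace the minor by an
auxiliary function, found by projecting its zero set, and then run a
nested induction. In \cite{KZ21} this requires triangular resolutions
and an effective Nullstellensatz. We work with the minor itself and with
characteristic polynomials. Then (C) reduces to one determinant
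computation, Lemma~\ref{identity}.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\eps_0:=1/2$ and $\eps_{k+1}:=(2d+4)^{-k\mu-1}\eps_k$. At stage
$k$, where $0\le k\le d$, we shall have multipliers
$f_1,\ldots,f_k\in\fm$ of order $\ge\eps_k$ and linear combinations
$\psi_1,\ldots,\psi_{d-k}$ of $S'$ such that
\[
 \mult(f,\psi)\le\frac{d!}{(d-k)!}\,\nu^d\le\mu.
\]
Stage $0$ is given by (A). If $k<d$, choose $g$ by (B). By (C), all
minors of $\psi$ are multipliers of order $\ge\eps_{k+1}$, and so is
$g$, by (P2) with $r=1$. If $g(0)\ne0$, then $1\in(g)$ and one more step
ends the construction. Otherwise we put $f_{k+1}:=g$, discard $\psi_1$
and arrive at stage $k+1$. At stage $d$ the tuple $\psi$ is empty, and
(C) generates its minor $1$.

In either case all root orders are at most $d+2$, and the order of $1$
is at least
\[
 \eps_{d+1}=\tfrac12(2d+4)^{-\mu d(d+1)/2-d-1}\ge(2d+4)^{-(d+1)^2\mu}.
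\]
The number of steps is at most
\[
 d+1+\sum_{k=0}^d\binom dk(\mu+1)^kK
 \le(\mu+2)^d(K+1)\le\binom nd(\mu+2)^{2d}.
\]

It remains to address computability. The germs in (C) are given by the
explicit formula \eqref{G}. Apart from the finite set $S'$, one only has
to choose the constants defining $t$, $\psi$ and $g$. Each choice is
subject to a condition $\dim\cO/I\le\ell$ for a given integer $\ell$. By
Nakayama's lemma this is equivalent to
$\dim\cO/(I+\fm^{\ell+1})\le\ell$, a rank condition on the $\ell$-jets
of the generators. It is Zariski open in the constants and, as we have
shown, can be satisfied. So it holds for generic constants, and suitable
ones are found by testing integer tuples in turn.
\end{proof}

\section{Preliminaries}\label{prelim}

Multiplicities depend only on restrictions to $\{t=0\}$, and taking
minors commutes with this restriction. Accordingly, in this section and
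the next, all zero sets and inequalities are considered in
$\{t=0\}=\C^d$.

\subsection{Multiplicity and finite maps}
We use three classical facts.

\begin{enumerate}
\item[(F1)] \emph{Intersection with a curve}
\cite[Lemma~A.2.7 and Example~1.2.3]{Fu98}. Let $h_1,\ldots,h_d\in\fm$
and $\mult(h)<\infty$. Then $\{h_2=\cdots=h_d=0\}$ is a germ of a curve.
If $\gamma_1,\ldots,\gamma_b$ are the normalizations of its branches,
there are integers $\lambda_j\ge1$ such that
\[
 \mult(g,h_2,\ldots,h_d)=\sum_{j=1}^b\lambda_j\ord(g\circ\gamma_j)
 \quad\text{for all }g\in\cO.
\]

\item[(F2)] \emph{Branched coverings} \cite[Chapter~7, \S2]{GR84}. Let
$(f,\psi)$ be as in (B). Then the germ $\{f=0\}$ has pure dimension $m$.
It has a bounded representative $V$ that $\psi$ maps properly onto a
ball $W\subset\C^m$ centered at $0$, with $V\cap\psi^{-1}(0)=\{0\}$.
There is a holomorphic function $\delta\not\equiv0$ on $W$ such that,
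over $\{\delta\ne0\}$, the set $V$ is smooth and $\psi|_V$ is a locally
biholomorphic covering map.

\item[(F3)] \emph{Weierstrass finiteness theorem}
(\cite[Theorem~I.1.10]{GLS07}, with Nakayama's lemma). Let $I\subset\cO$
be an ideal and $u$ a tuple of germs in $\fm$ with
$\dim\cO/(I,u)\le\mu$. Then $\cO/I$ is generated by $\mu$ elements as a
module over the ring $\C\{w\}$ of convergent power series, acting by the
substitution $w=u$.
\end{enumerate}

\subsection{An exchange lemma}

\begin{Lem}\label{exchange}
Let $h_1,\ldots,h_d\in\fm$ and $\mult(h)<\infty$. Suppose that
$g_1,\ldots,g_N\in\cO$ and an integer $r\ge1$ satisfy
\[
 |h_1|^r\le C(|g_1|+\cdots+|g_N|)
 \quad\text{on }\{h_2=\cdots=h_d=0\}\text{ near }0.
\]
Then some linear combination $g$ of at most $\mult(h)$ of the $g_i$
satisfies
\[
 \mult(g,h_2,\ldots,h_d)\le r\mult(h).
\]
\end{Lem}

\begin{proof}
Applying (F1) to $h_1$, we see that the curve has $b\le\mult(h)$
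branches. By assumption, for each branch $\gamma_j$ one of the $g_i$ has
order at most $r\ord(h_1\circ\gamma_j)$ along $\gamma_j$. Choose one for
each branch. A linear combination $g$ of the chosen germs, with
coefficients outside $b$ hyperplanes, satisfies
$\ord(g\circ\gamma_j)\le r\ord(h_1\circ\gamma_j)$ for all $j$. Multiply
by $\lambda_j$, sum over $j$ and use (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tools}\,{\rm(A)}]
An ideal of codimension at most $\nu$ contains $\fm^\nu$. By
\eqref{hyp}, there are therefore $g_1,\ldots,g_N\in S$ with
$|x_i^\nu|\le C(|g_1|+\cdots+|g_N|)$ near $0$ in $\C^d$ for all $i$. The
tuple $(x_1^\nu,\ldots,x_d^\nu)$ has multiplicity $\nu^d$. Using
Lemma~\ref{exchange} with $r=1$, replace its entries one after another
by linear combinations of the $g_j$. The multiplicity never increases,
and at most $d\nu^d\le\mu$ elements of $S$ are used.
\end{proof}

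\section{A multiplicity estimate for Jacobian minors}\label{select}

The inverse branches of $\psi|_V$ are bounded, so their derivatives
cannot be large away from the branch locus. This keeps the minors of
$\psi$ from being small.

\begin{proof}[Proof of Theorem~\ref{tools}\,{\rm(B)}]
Take $V$, $W$, $\delta$ from (F2). Let $\delta_0$ be the lowest nonzero
homogeneous part of $\delta$ at $0$, and $\ell$ its degree. After a
linear change of $\psi$, which does not affect $\mult(f,\psi)$, we have
$\delta_0(e)\ne0$ for $e=(1,0,\ldots,0)$. Choose $c>0$ such that
$\delta_0$ has no zeros on the closed ball $|v-e|\le c$. On this ball
$s^{-\ell}\delta(sv)\to\delta_0(v)$ uniformly as $s\to0$. Hence, for all
small $s\in\C\setminus\{0\}$, the ball
\[
 D_s:=\{w\in\C^m:|w-se|<c|s|\}
\]
lies in $W$ and contains no zeros of $\delta$.

Let $x\ne0$ be a point near $0$ on the curve
$Y:=\{f=0,\ \psi_2=\cdots=\psi_m=0\}$. Then $\psi(x)=se$ with
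$s=\psi_1(x)\ne0$. Since $D_s$ is simply connected, (F2) gives a
holomorphic map $\sigma\colon D_s\to V\subset\C^d$ with
\[
 \psi\circ\sigma=\mathrm{id},\qquad\sigma(se)=x.
\]
As $V$ is bounded, the Cauchy estimates bound the entries of the
$d\times m$ matrix $\sigma'(se)$ by $C/|s|$, with $C$ independent of
$x$. Let $J_1,\ldots,J_N$ be the minors of $\psi$. The Cauchy--Binet
formula gives
\[
 1=\det\big(\psi'(x)\,\sigma'(se)\big)
 \le m!\,(C/|s|)^m\sum_i|J_i(x)|.
\]
Thus $|\psi_1|^m\le m!\,C^m\sum_i|J_i|$ on $Y$ near $0$, and
Lemma~\ref{exchange} with $h_1=\psi_1$ and $r=m$ provides $g$.
\end{proof}

\section{Effective Kohn's procedures for Jacobian minors}\label{generate}

We now work in all the variables $(x,t)$. Let $f$, $\psi$ be as in (C)
and let $J$ be a minor of $\psi$. After renumbering the $x_i$,
\[
 J=\pm\Jac(x_1,\ldots,x_k,\psi).
\]
By (F3) with $I=(f)$ and $u=(\psi,t)$, the module $\cO/(f)$ has $\mu$
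generators over $\C\{w\}$. Apply the Cayley--Hamilton theorem to
multiplication by $x_i$ on this module and divide by $\mu!$. For
$1\le i\le k$ we obtain a polynomial $Q_i(X;w)\in\C\{w\}[X]$ with
leading term $X^\mu/\mu!$ such that $Q_i(x_i;\psi,t)\in(f)$. The germs
\[
 Q_{i,j}:=(\partial_X^jQ_i)(x_i;\psi,t),\qquad0\le j\le\mu,
\]
satisfy $Q_{i,0}\in(f)$ and $Q_{i,\mu}=1$. By the chain rule,
\begin{equation}\label{chain}
 \nabla Q_{i,j-1}\equiv Q_{i,j}\nabla x_i
 \quad\text{modulo }\cO\,\nabla\psi_1+\cdots+\cO\,\nabla\psi_m
\end{equation}
for $1\le j\le\mu$. For $a\in\{0,\ldots,\mu\}^k$ put
\begin{equation}\label{G}
 G_a:=J\,Q_{1,a_1}\cdots Q_{k,a_k}.
\end{equation}
Then $G_a\in(f)$ if some $a_i=0$, and $G_{(\mu,\ldots,\mu)}=J$. We write
$|a|=a_1+\cdots+a_k$ and denote the $i$-th unit vector by $e_i$.

\begin{Lem}\label{identity}
Suppose that all $a_i\ge1$, and let $B=(B_1,\ldots,B_k)$ with
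$B_i:=G_{a-e_i}$. Then
\[
 G_a^{k+2}\in\big(B_1,\ldots,B_k,\Jac(B,\psi)\big).
\]
\end{Lem}

\begin{proof}
Write $B_i=u_ib_i$, where $b_i:=Q_{i,a_i-1}$ and
$u_i:=J\prod_{j\ne i}Q_{j,a_j}$. Since $u_iQ_{i,a_i}=G_a$, the product
rule and \eqref{chain} give
\[
 \nabla B_i\equiv G_a\nabla x_i+b_i\nabla u_i
\]
modulo the gradients of the $\psi_j$. These gradients are the remaining
rows of the determinant $\Jac(B,\psi)$, so
\[
 \Jac(B,\psi)\equiv\pm G_a^kJ\quad\text{modulo }(b_1,\ldots,b_k).
\]
Multiply by $G_a$. As $G_ab_i=Q_{i,a_i}B_i$, we find that $G_a^{k+1}J$
lies in the ideal of the statement. So does $G_a^{k+2}$, because $J$
divides $G_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tools}\,{\rm(C)}]
We generate the $(\mu+1)^k$ germs $G_a$ in order of increasing $|a|$. We
claim that each takes at most $K$ further steps and is a multiplier of
order $\ge(2k+4)^{-|a|-1}\eps$.

If some $a_i=0$, then $G_a\in(f)$, and one step (P2) with $r=1$
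suffices. Otherwise the germs $B_i$ of Lemma~\ref{identity} are already
known to be multipliers of order $\ge\eps':=(2k+4)^{-|a|}\eps$. Expand
$\Jac(B,\psi)$ by multilinearity in the $\psi_j$, and pass to the
original coordinates $z$ by the Cauchy--Binet formula. This expresses it
as a linear combination of at most $\binom nd\mu^d=K-1$ determinants,
each produced by (P1) from $B$ and elements of $S'$, with order
$\ge\eps'/2$. By Lemma~\ref{identity}, one step (P2) with $r=k+2$ now
gives $G_a$, with order $\ge\eps'/(2k+4)$. This proves the claim.

The last germ generated is $G_{(\mu,\ldots,\mu)}=J$, for which
$|a|=k\mu$.
\end{proof}

\end{document}
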